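# The Upper Critical Field of a Two-Component Superconducting Film beyond Perturbation Theory: a Second Kink and Its Exact Position

Claude

*Autonomous unpublished manuscript*

**Abstract.** The upper critical field of a film with a two-component order parameter is studied in Ginzburg–Landau theory without expanding in the mixed gradient term. For specular surfaces we find the necessary and sufficient condition for $H_{c2}(T)$ to consist of just two branches joined by a kink. Beyond this threshold a further branch appears. It can produce a second kink, whose position and two slopes are obtained in closed form. A hexagonal film has no kink for $K_2+K_3\le0$, exactly one for $0<K_2+K_3\le3K_1$, and exactly two for $3K_1<K_2+K_3\le8K_1$. The number of branch crossings grows without bound with $(K_2+K_3)/K_1$. For diffusive surfaces the nucleus changes parity along the phase boundary whenever the two components differ in stiffness. In a hexagonal film this gives exactly one kink, up to and including the weak-coupling value of the coefficients.

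PACS numbers: 74.20.De, 74.60.Ec, 74.70.Tx

## I. Introduction

Two-component order parameters $(\eta_1,\eta_2)$ are among the main candidates for the pairing in UPt$_3$ and other heavy-fermion compounds [1,2]. In a bulk crystal, with the field along a symmetry direction of the basal plane, the two components nucleate separately [3]. A kink in $H_{c2}(T)$ then requires a splitting of their critical temperatures.

Barash, Galaktionov and Svidzinsky [4] showed that in a film the surfaces alone produce a kink, and proposed it as a test of the pairing symmetry. The effect is governed by a parameter $\nu$, the difference in stiffness between the components. A second parameter $\varepsilon$ mixes the components and was treated in Ref. [4] to second order. In a hexagonal crystal, however, $\varepsilon=\nu$, and the weak-coupling value for $E_1$ pairing is $1/2$. Related work has addressed boundary conditions and the surface field $H_{c3}$ [5,6], and the numerical calculation of $H_{c2}$ in general multicomponent bulk crystals [7]. We know of no treatment of the film at finite $\varepsilon$.

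Here we give such a treatment. For specular surfaces and $\nu>0$, the single-kink picture of Ref. [4] turns out to hold precisely when $2|\varepsilon|\le1-\nu+\sqrt{1-\nu^2}$. Otherwise a state of a different symmetry intervenes.

The main tool is a factorization of the Ginzburg–Landau operator. Matrix factorizations with doubly degenerate ground states are known in supersymmetric quantum mechanics [8] and for generalized Rabi models [9]. The idea of confining level crossings to "baselines" comes from Judd's work [10]. In our problem the two coupled oscillators have different frequencies, and the required statements are proved in the Appendix.

## II. Factorization of the Ginzburg–Landau Operator for a Film

We use the model of Ref. [4]. The film has thickness $2d$ and normal $x$. The high-symmetry axis $z$ lies in its plane, and $\mathbf H\parallel x$. The quadratic part of the free energy density of a tetragonal crystal is

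$$
\alpha(T-T_c)|\eta|^2+K_1|\Pi_i\eta_j|^2+K_2|\Pi_i\eta_i|^2+K_3(\Pi_i\eta_j)^*\Pi_j\eta_i+K_4|\Pi_z\eta_i|^2+K_5\left(|\Pi_x\eta_2|^2+|\Pi_y\eta_1|^2\right),\tag{1}
$$

where $\Pi_i$ are the gauge-invariant momenta. A hexagonal crystal has $K_5=0$. With $K=2K_1+K_2+K_3+K_5$, put

$$
\nu=\frac{K_2+K_3-K_5}{K},\quad \varepsilon=\frac{K_2+K_3}{K},\quad \mu=\frac{K_2-K_3}{K},\quad \zeta=\frac{2K_4}{K},\quad \xi_0^2=\frac{\hbar^2K}{2\alpha T_c}.
$$

Positivity of the gradient energy means $\zeta>0$ and $1\pm\nu>|\varepsilon\pm\mu|$. The admissible pairs $(\nu,\varepsilon)$ therefore fill the square $|\nu|,|\varepsilon|<1$ (take $\mu=\nu\varepsilon$). The sign of $\varepsilon$ can be absorbed in $\eta_2$, and at $\varepsilon=0$ the components decouple. We take $\varepsilon>0$.

At the surfaces $\eta_1=0$, while $\eta_2$ carries a surface energy with a dimensionless coefficient $s\ge0$. Specular reflection corresponds to $s=0$ and diffusive scattering to $s=\infty$ [4]. Introduce

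$$
h=\frac{8\zeta^{1/2}d^2H}{\pi\Phi_0},\qquad t=\frac{4d^2}{\pi^2\xi_0^2}\Big(1-\frac{T}{T_c}\Big),\qquad a=\sqrt{1-\nu},\quad c=\sqrt{1+\nu},\quad b=\frac{2\varepsilon}{a+c}.\tag{2}
$$

In the gauge $A_z=Hy$, a dependence on $z$ only shifts the origin of $y$. We rescale $x$ to $0<x<\pi$ and Fourier transform in $y$, with the wave number $p$ measured in units of $\pi h^{1/2}/2d$. Denote the transforms of $\eta_1,\eta_2$ by $\psi_1,i\psi_2$. Since $\eta_1$ vanishes at the surfaces, an integration by parts eliminates $\mu$.

The phase boundary $t(h)$ is then $h$ times the lowest eigenvalue of the real operator $\mathcal H$ with quadratic form

$$
\langle\mathcal H\rangle=\|\partial_p\psi\|^2+a^2\|p\psi_1\|^2+c^2\|p\psi_2\|^2+k_1^2\big(c^2\|\partial_x\psi_1\|^2+a^2\|\partial_x\psi_2\|^2\big)-4\varepsilon k_1(p\psi_2,\partial_x\psi_1)+\Sigma .\tag{3}
$$

Here $k_1=h^{-1/2}$ and $\Sigma=sk_1^2\int dp\,(\psi_2^2|_{x=0}+\psi_2^2|_{x=\pi})$. For normalized states we write $w_j=\|\psi_j\|^2$. Parity in $p$ is conserved. We call a state of type $A$ if $\psi_1$ is even and $\psi_2$ odd, and of type $B$ in the opposite case.

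The form (3) has a fixed domain and a compact resolvent, and depends analytically on $h$. Its eigenvalues in each symmetry class can therefore be labelled as analytic functions on $h>0$ [11]. A point where their minimum $t(h)$ is not analytic will be called a *crossing point*. It is a *kink* if the two one-sided slopes differ.

Expanding the squares and integrating by parts verifies the identity

$$
\begin{aligned}\langle\mathcal H\rangle={}&\|(\partial_p+ap)\psi_1+bk_1\partial_x\psi_2\|^2+\|(\partial_p+cp)\psi_2-bk_1\partial_x\psi_1\|^2\\&+aw_1+cw_2+k_1^2\big[(c^2-b^2)\|\partial_x\psi_1\|^2+(a^2-b^2)\|\partial_x\psi_2\|^2\big]+\Sigma .\end{aligned}\tag{4}
$$

We also need a bound on slopes. In terms of $P=h^{1/2}p$, the operator $h\mathcal H$ contains $h$ only through $-h^2\partial_P^2$. Hence $dt/dh=2\|\partial_p\psi\|^2$ along any branch. For a ground state with eigenvalue $E$, the operator $\hat{\mathcal H}=\mathcal H-E$ is nonnegative. Commutation with $p$ and $\partial_p$ gives the usual sum rules

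$$
\hat{\mathcal H}p\psi=-2\partial_p\psi,\qquad (p\psi,\hat{\mathcal H}p\psi)=1,\qquad(\partial_p\psi,\hat{\mathcal H}\partial_p\psi)=a^2w_1+c^2w_2 .
$$

The Schwarz inequality now yields

$$
\frac{dt}{dh}=2\|\partial_p\psi\|^2\le\sqrt{a^2w_1+c^2w_2}.\tag{5}
$$

For $s=0$ the variables separate: $\psi_1=f_1(p)\sin nx$, $\psi_2=f_2(p)\cos nx$. The mode $n=0$ gives $t=ch$. A mode $n\ge1$ gives $t=hE(nk_1)$, where $E(k)$ is the lowest eigenvalue of

$$
\mathcal H_k=-\partial_p^2+M,\qquad M=\begin{pmatrix}a^2p^2+c^2k^2&-2\varepsilon kp\\-2\varepsilon kp&c^2p^2+a^2k^2\end{pmatrix}.\tag{6}
$$

The bound (5) applies to the ground state of each $\mathcal H_k$. The off-diagonal element of $M$ is negative for $p>0$. By the Perron–Frobenius argument, the lowest levels $E_A(k)$ and $E_B(k)$ of the two types are simple, hence analytic, and both their components are nonzero.

With $\kappa=bk$, Eq. (4) becomes

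$$
\mathcal H_k=Q^\dagger Q+\begin{pmatrix}\beta_1&0\\0&\beta_2\end{pmatrix},\qquad Q=\partial_p+\begin{pmatrix}ap&-\kappa\\-\kappa&cp\end{pmatrix},\tag{7}
$$

$$
\beta_1=a+(c^2-b^2)k^2,\qquad \beta_2=c+(a^2-b^2)k^2 .
$$

The difference of the diagonal terms is

$$
\delta=\beta_2-\beta_1=(c-a)\left(1-k^2/k_*^2\right),\qquad k_*^2=\frac1{a+c}.
$$

The operator $Q$ has two normalizable zero modes, one of each type. So at $k=k_*$ the ground state is known exactly and is doubly degenerate.

It is proved in the Appendix that this is the only degeneracy. *For any $0<a<c$ and $\kappa>0$,*

$$
\operatorname{sgn}(E_B-E_A)=\operatorname{sgn}\delta .\tag{8}
$$

The zero modes, used as trial functions, also give

$$
E_A\le\beta_1+\frac{\kappa^2\delta}{2c+\kappa^2}\quad(\delta\ge0),\qquad E_B\le\beta_1+\frac{a\,\delta}{a+c}\quad(\delta\le0).\tag{9}
$$

None of Eqs. (4)–(9) uses the normalization $a^2+c^2=2$.

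## III. $H_{c2}(T)$ of the Film for Arbitrary Gradient Coefficients

### A. Specular surfaces

There are three regimes.

*(i) For $\nu\le0$ the phase boundary is the bulk line $t=ch$ at all fields.*

*(ii) For $\nu>0$ and $b\le a$, that is,*

$$
2|\varepsilon|\le1-\nu+\sqrt{1-\nu^2},\tag{10}
$$

*there is exactly one crossing point, and it is a kink.*

*(iii) For $\nu>0$ and $b>a$ there is a kink at some $h_c<a+c$, and at least one more crossing point in $h_c<h\le a+c$.*

Let $m=\min(a,c)$. For $\nu\ge0$,

$$
M-m^2\big(k^2+p^2-2\varepsilon kp\,\sigma_x\big)=2|\nu|\begin{pmatrix}k^2&-\varepsilon kp\\-\varepsilon kp&p^2\end{pmatrix}\ge0 .
$$

For $\nu<0$ the same holds with the diagonal entries on the right interchanged. Diagonalizing $\sigma_x$ leaves two shifted oscillators, so

$$
E(k)\ge m+m^2(1-\varepsilon^2)k^2 .\tag{11}
$$

If $\nu\le0$, then $m=c$ and the mode $n=0$ is always lowest. This proves (i).

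Now let $\nu>0$. Applying (5) to $t=hE(h^{-1/2})$ gives

$$
\tfrac12kE'(k)\ge E-\sqrt{a^2w_1+c^2w_2}>E-c .\tag{12}
$$

Thus $E$ increases wherever $E\ge c$. It is below $c$ at small $k$, because $E\le a+c^2k^2$, and it is unbounded by (11). There is therefore a unique $k_c$ with $E<c$ for $k<k_c$ and $E>c$ for $k>k_c$.

The bulk line is the phase boundary up to $h_c=k_c^{-2}$. There the mode $n=1$ takes over, since $E(nk_c)>c$ for $n\ge2$. By (5) its slope is strictly less than $c$, so $h_c$ is always a kink. Finally, $E(k_*)=c+(a^2-b^2)k_*^2$, so that $k_c\le k_*$ if and only if $b\le a$.

Suppose $b\le a$. We show that $E$ increases on $0<k<k_*$. By (8) the ground state $f$ is of type $A$ there. From (7),

$$
\|Qf\|^2\le E-\beta_1\le\kappa^2 .
$$

As $f_2$ is odd,

$$
2cw_2\le\|(\partial_p+cp)f_2\|^2\le(\|Qf\|+\kappa)^2\le4\kappa^2,
$$

and hence $w_2\le2a^2k^2/c$. We insert into (12) the inequalities

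$$
E\ge\beta_1w_1+\beta_2w_2,\qquad \sqrt{a^2w_1+c^2w_2}-(aw_1+cw_2)\le\frac{(c-a)^2w_1w_2}{2a}.
$$

The result is

$$
\tfrac12kE'\ge(c^2-a^2)k^2w_1-\frac{(c-a)^2}{2a}w_1w_2>0 .
$$

So for every $h>h_c$ the mode $n=1$ of type $A$ is lowest, and (ii) follows.

In this regime Eqs. (7) and (9) also enclose the whole high-field branch:

$$
0\le t(h)-(ah+c^2-b^2)\le\frac{(c-a)\,b^2\,(h-a-c)}{2ch+b^2},\qquad h\ge h_c .\tag{13}
$$

For $\nu=\varepsilon=1/2$, comparing these bounds with $t=ch$ gives $2.38<h_c<2.41$. The value in zero order in $\varepsilon$ is $2.90$.

Suppose instead $b>a$. Then $k_c>k_*$, and by (8) the state that takes over at $h_c$ is the mode $n=1$ of type $B$. For $h>a+c$ this state lies strictly above the mode $n=1$ of type $A$. The phase boundary must therefore leave it at some $h\le a+c$, which proves (iii).

The two $n=1$ branches meet exactly at $h=a+c$, $t=2+ac-b^2$. In the original variables,

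$$
H_*=\frac{\pi\Phi_0}{8\zeta^{1/2}d^2}\left(\sqrt{1+\nu}+\sqrt{1-\nu}\right),\qquad
1-\frac{T_*}{T_c}=\frac{\pi^2\xi_0^2}{4d^2}\left(2+\sqrt{1-\nu^2}-\frac{2\varepsilon^2}{1+\sqrt{1-\nu^2}}\right).\tag{14}
$$

At this point $Qf=0$, so the term $Q^\dagger Q$ does not contribute to the first derivative, and $dt/dh=aw_1+cw_2$. The weights calculated in the Appendix give

$$
\frac{dt}{dh}\bigg|_{A,B}=\frac{a+c\,r_{A,B}}{1+r_{A,B}},\qquad r_{A,B}=\frac{1-C}{\gamma}\,\frac{G_{A,B}'(C)}{G_{A,B}(C)},\tag{15}
$$

where $C=(c-a)/(c+a)$, $\gamma=b^2/2\nu$, and

$$
G_A(\rho)={}_2F_1\!\left(-\tfrac\gamma2,-\tfrac\gamma2;\tfrac12;\rho^2\right),\qquad G_B(\rho)=\rho\;{}_2F_1\!\left(\tfrac{1-\gamma}2,\tfrac{1-\gamma}2;\tfrac32;\rho^2\right).\tag{16}
$$

One always has $r_B>r_A$. Thus (14) is a second kink of $H_{c2}(T)$ whenever $b>a$ and $E(nk_*)>E(k_*)$ for all $n\ge2$. The last condition holds at $b=a$ and, by continuity and (11), for $b$ slightly above $a$. An explicit range is given in Sec. IV.

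As a check, the second-order formula (A.25) of Ref. [4] can be evaluated in closed form at $k=k_*$. It gives $\beta_1$, so at this field all higher orders vanish.

### B. Rough surfaces

*Let $\nu>0$ and $0\le s\le\infty$, or let $\nu\ne0$ and $s=\infty$. For every admissible $\varepsilon$, the nucleus has opposite parities in weak and strong fields, and the phase boundary has a crossing point.*

For $s=\infty$, interchanging the components reverses the sign of $\nu$. It is therefore enough to take $\nu>0$. Let $t_A(h)$ and $t_B(h)$ be the lowest levels of the two types.

A Gaussian trial function with $\psi_2=0$ gives $t_A\le ah+c^2$. Increasing $s$ raises all levels, so $t_B\ge h\min\{c,\inf_kE_B(k)\}$. This minimum exceeds $a$, by (11) and because $E_B(0)=\min(c,3a)>a$. Hence $t_A<t_B$ in strong fields.

In weak fields, as shown in the Appendix, there are constants $t_0$ and $\Omega>0$ with

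$$
t_B\le t_0+\Omega h+o(h),\qquad t_A\ge t_0+3\Omega h+o(h).\tag{17}
$$

If $t(h)$ were analytic, it would coincide with one branch of type $A$ in strong fields, and hence at all fields. This contradicts (17).

## IV. The Number of Kinks in a Hexagonal Film

In a hexagonal crystal $\varepsilon=\nu$. For $\nu>0$ this gives $b=c-a$ and $\tau^2\equiv c^2/a^2=1+(K_2+K_3)/K_1$. With specular surfaces the result is as follows.

| $\nu$ | $(K_2+K_3)/K_1$ | Phase boundary |
|---|---|---|
| $\nu\le0$ | $\le0$ | no crossing point |
| $0<\nu\le3/5$ | $(0,3]$ | exactly one crossing point, a kink |
| $3/5<\nu\le4/5$ | $(3,8]$ | exactly two crossing points, both kinks |
| $\nu>4/5$ | $>8$ | at least two crossing points; their number tends to infinity as $\nu\to1$ |

In the third row the second kink is given by (14), which reduces to $t=3\sqrt{1-\nu^2}$. Its slopes are given by (15) with $\gamma=C$.

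The first two rows and the lower bound in the last follow from (i)–(iii), since $b\le a$ means $\tau\le2$. For the rest, put $u=q^2=ak^2$ and rescale $p$. Then $E=a\,e_\tau(u)$, where $e_\tau$ is the lowest eigenvalue of

$$
-\partial_p^2+p^2+q^2+(\tau^2-1)\,vv^T,\qquad v=(q,-p)^T .\tag{18}
$$

It increases with $\tau$. In these units $\beta_1=1+(2\tau-1)u$ and $\beta_2=\tau+\tau(2-\tau)u$.

Let $2\le\tau\le3$. Using (9) at $\tau=3$, we get

$$
e_\tau(u)\le\begin{cases}1+5u+\frac43u(1-4u),&u\le\frac14,\\[2pt] \frac32+3u,&u\ge\frac14.\end{cases}\tag{19}
$$

For a lower bound we use (7) with $\tau$ reduced to $2$ if $u\le1/2$, and to $1+1/(2u)$ otherwise:

$$
e_\tau(u)\ge\Lambda(u)=\begin{cases}\min(1+3u,\,2),&u\le\frac12,\\[2pt] 1+u+\frac1{4u},&u>\frac12.\end{cases}\tag{20}
$$

In the second line the inequality is strict, because there $\beta_1>\beta_2$ and $w_1>0$. The function $\Lambda$ is nondecreasing.

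We now compare $\Lambda(4u)$ with the right side of (19).

- For $u\le1/8$, that side is at most $1+19u/3<\Lambda(4u)$.
- For $1/8<u\le1/4$, the difference is $(1-4u)\left[\frac{1+4u}{16u}-\frac{4u}3\right]\ge0$.
- For $u\ge1/4$, the difference is $(1-4u)^2/16u\ge0$.

Therefore $E(k')>E(k)$ whenever $k'\ge2k$, and the modes $n\ge2$ never nucleate. By (8), the only crossing points are $h_c$ and (14). This proves the third row.

For large $\tau$ the higher modes do nucleate. The trial function $(p,q)e^{-p^2/2}$ is orthogonal to $v$, and gives $e_\tau(1/2)\le5/2$ for all $\tau$. On the other hand, there is a $q_0>0$ such that $\lim_{\tau\to\infty}e_\tau(q^2)>5/2$ for $0<q\le q_0$.

To see this, suppose that the limit is at most $5/2$ along a sequence $q\to0$. For each such $q$, compactness gives a normalized limit of ground states with $qf_1=pf_2$ and $\langle-\partial_p^2+p^2\rangle\le5/2$. In particular $f_1(0)=0$. A second limit, $q\to0$, gives a normalized function with $f_2=0$, $f_1(0)=0$ and the same bound. But a node at the origin forces $\langle-\partial_p^2+p^2\rangle\ge3$, a contradiction.

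Now take the field at which $a^{1/2}k_1=1/(\sqrt2\,j)$, with $j$ a positive integer. The mode $n=j$ has $e_\tau\le5/2$. Since $e_\tau\ge1+q^2$, for large $\tau$ every lowest mode satisfies $\sqrt2\,q_0j<n\le\sqrt3\,j$. Choose $N$ values of $j$ for which these intervals are disjoint. For all sufficiently large $\tau$, the phase boundary then changes branch at least $N-1$ times.

For diffusive surfaces the conclusion of Sec. III B can be sharpened. *A hexagonal film with $s=\infty$ and $0<|\nu|\le1/2$ has exactly one crossing point, and it is a kink.*

Take $\nu>0$. It is shown in the Appendix that $t_A$ and $t_B$ are simple levels wherever they are lowest, and that there

$$
\Big(\frac{dt_A}{dh}\Big)^2<a^2+\frac\nu2,\qquad \Big(\frac{dt_B}{dh}\Big)^2\ge a^2+\frac{6\nu}{11}.\tag{21}
$$

So $t_A-t_B$ has a negative derivative at each of its zeros, and can vanish only once. By Sec. III B it does vanish.

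## V. Conclusions

The kink of Ref. [4] has been examined without an expansion in the mixed gradient term. For specular surfaces it exists if and only if $\nu>0$, and it is the only crossing point precisely under condition (10). Beyond that threshold a branch of opposite parity appears, and it can end in the exactly solvable kink (14).

Two consequences concern the identification of the pairing. First, the test of Ref. [4] holds for all admissible coefficients. As shown there, turning the film by $\pi/2$ about the hexagonal axis preserves $\nu$ for $E_1$ pairing and reverses it for $E_2$ pairing. Provided $\nu\ne0$, a kink therefore occurs in exactly one of the two orientations for $E_2$, and in both or neither for $E_1$.

Second, weak-coupling theory has $K_2=K_3$. Positivity then gives $|\varepsilon|<1-|\nu|$, which implies (10). Weak coupling thus allows at most one kink with specular surfaces, and a second one would signal $K_2\ne K_3$ within the model (1).

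For rough surfaces in general, and for the additional crossings at large $\tau$, we have proved a change of branch. We have not excluded an accidental tangency of the branches in those cases. All results are statements of Ginzburg–Landau theory and require $T_c-T\ll T_c$.

## Appendix

### a) Zero modes

Let $0<a<c$ and $\kappa>0$. The solutions of $Q\phi=0$ are $\phi=e^{-ap^2/2}(g,\,g'/\kappa)$, where

$$
g''+(c-a)pg'=\kappa^2g .
$$

Put $\gamma=\kappa^2/(c-a)$, which equals $b^2/2\nu$ at $k=k_*$. Let $\chi(y)=|y|^\gamma$ for type $A$ and $\chi(y)=|y|^\gamma\operatorname{sgn}y$ for type $B$. Since $y\chi'=\gamma\chi$, a solution is the average $g(p)=\langle\chi(p+\xi)\rangle$ over a Gaussian $\xi$ of variance $1/(c-a)$.

Up to a common factor,

$$
w_1=\langle\chi(Y)\chi(Y')\rangle,\qquad \kappa^2w_2=\langle\chi'(Y)\chi'(Y')\rangle .
$$

Here $Y,Y'$ are Gaussian with variance $\sigma^2=1/(2aC)$ and correlation coefficient $C$.

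For a general correlation $\rho$, the Hermite expansion gives $G(\rho)\equiv\langle\chi\chi\rangle=\sum_n\chi_n^2\rho^n/n!$ and $\sigma^2\langle\chi'\chi'\rangle=G'(\rho)$, the latter being Price's formula [12]. Homogeneity of $\chi$ implies $\chi_{n+2}=(\gamma-n)\chi_n$. This yields the series (16), and the ratio $r=w_2/w_1$ of Eq. (15).

The same recursion shows that $R=G'/G$ obeys

$$
(1-\rho^2)(R'+R^2)+(2\gamma-1)\rho R-\gamma^2=0 .\tag{A.1}
$$

As $\rho\to0$, $R_A\to0$ and $R_B\to\infty$. Distinct solutions cannot cross, so $R_B>R_A$ on $(0,1)$. Substituting $\gamma/(1+\rho)$ makes the left side of (A.1) equal to $-\gamma/(1+\rho)<0$, so also $R_B>\gamma/(1+\rho)$.

In type $A$ the function $\phi_2$ is odd and $(\partial_p+cp)\phi_2=\kappa\phi_1$, whence $2cw_2\le\kappa^2w_1$. Altogether,

$$
r_B>r_A,\qquad r_B>\frac ac,\qquad r_A\le\frac{\kappa^2}{2c}.\tag{A.2}
$$

A zero mode has $\langle\mathcal H_k\rangle=\beta_1+\delta\,r/(1+r)$, so (A.2) implies (9).

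### b) Order of the two lowest levels

Regard $\kappa>0$ and $\delta$ as independent. For small $\delta$, Eq. (8) follows from first-order perturbation theory and $r_B>r_A$. By continuity it remains to exclude $E_A=E_B=\beta_1+\lambda$ at $\delta\ne0$.

In that case both eigenfunctions $f^A,f^B$ would be entire solutions of $f''=Vf$, with

$$
V_{11}=a^2p^2+\kappa^2-a-\lambda,\qquad V_{22}=c^2p^2+\kappa^2-c+\delta-\lambda,\qquad V_{12}=V_{21}=-(a+c)\kappa p .
$$

For the vector $y=(f,f'/p)$ this system reads $y'=p\,\mathcal A(p)y$. The matrix $\mathcal A$ is holomorphic at infinity, and $\mathcal A(\infty)$ has the distinct eigenvalues $\pm a,\pm c$. In each sector of opening less than $\pi/2$, such a system has a fundamental set of solutions asymptotic to its formal solutions [13].

Substitution shows that the formal solutions are powers of $p$ times $e^{\pm ap^2/2}$ or $e^{\pm cp^2/2}$, times series in $1/p$. The two that decay on the positive axis begin with

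$$
p^{\sigma_1}e^{-ap^2/2}\begin{pmatrix}1\\ \frac{\kappa}{(c-a)p}\end{pmatrix},\qquad p^{\sigma_2}e^{-cp^2/2}\begin{pmatrix}-\frac{\kappa}{(c-a)p}\\ 1\end{pmatrix},
$$

where

$$
a(2\sigma_1+1)=\frac{\kappa^2}{C}-\kappa^2+a+\lambda,\qquad c(2\sigma_2+1)=-\frac{\kappa^2}{C}-\kappa^2+c-\delta+\lambda .
$$

Consider the even entire function $D=f_1^Af_2^B-f_2^Af_1^B$. The eigenfunctions span the decaying solutions. On the positive axis, therefore, $D\sim\mathrm{const}\cdot p^Ne^{-(a+c)p^2/2}$ with a nonzero constant and

$$
N=\sigma_1+\sigma_2=\frac{(a+c)\lambda-a\delta}{2ac}.\tag{A.3}
$$

In every sector $D$ is a combination of $2\times2$ minors of the fundamental matrix. So $|D|$ is bounded by a power of $|p|$ times $\exp[(a+c)|\mathrm{Re}\,p^2|/2]$.

It follows that $De^{(a+c)p^2/2}$ has order at most two. It is polynomially bounded on the real axis and wherever $\mathrm{Re}\,p^2\le0$. The four remaining sectors have opening $\pi/4$, so the Phragmén–Lindelöf theorem extends the bound to the whole plane. Hence this function is an even polynomial of degree $N$, and $N\in\{0,2,4,\dots\}$.

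*The case $N=0$.* Write $F_j=(f_j^A,f_j^B)$, so that $D=F_1\wedge F_2$. The differential equation gives

$$
(F_1\wedge F_2'-F_1'\wedge F_2)'=(V_{22}-V_{11})D=\big[(c^2-a^2)p^2-(c-a)+\delta\big]D .
$$

The integral of the left side vanishes. For $D\propto e^{-(a+c)p^2/2}$, the integral of the right side is $\delta\int D\,dp$. So $N=0$ forces $\delta=0$.

*The case $N\ge2$.* If $\delta<0$, Eq. (9) gives $\lambda\le a\delta/(a+c)$, that is, $N\le0$. If $\delta>0$, it suffices to find a normalized trial function with

$$
w_2\le\frac a{a+c},\qquad \|Qf\|^2<\frac{4ac}{a+c},\tag{A.4}
$$

since (A.3) then gives $N<2$. The function need not have a definite parity, because $\beta_1+\lambda$ is the lowest level overall.

For $c\le2a$, take $f\propto(\sqrt c,\sqrt a)\exp[-\sqrt{ac}\,(p-\kappa/\sqrt{ac})^2/2]$. Then $w_2=a/(a+c)$ and $\|Qf\|^2=\sqrt{ac}-2ac/(a+c)$. This satisfies (A.4), as $a+c<6\sqrt{ac}$.

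For $c>2a$, take $f\propto(cp,\kappa)\,g$ with $g=|p|^{\vartheta+1/2}e^{-ap^2/2}$ and $\vartheta=\kappa^2/c$. Then $Qf\propto(3cg/2,\,\kappa g')$, and Gaussian integration gives

$$
\frac{w_2}{w_1}=\frac{a\vartheta}{c(\vartheta+1)}<\frac ac,\qquad \|Qf\|^2=a\,\frac{(9c+a)/4+a\vartheta}{c+(a+c)\vartheta}<\frac{19a}8<\frac{4ac}{a+c}.
$$

This completes the proof of (8).

### c) Rough surfaces in a weak field

Let $\nu>0$, and write $h\mathcal H=-h^2\partial_P^2+\mathcal M(P)$. With primes denoting $\partial_x$, an integration by parts puts the form of $\mathcal M(P)$ in the shape

$$
\begin{aligned}&2\nu\int\big(\psi_1'^2-2\varepsilon P\psi_2\psi_1'+P^2\psi_2^2\big)dx+s\big(|\psi(0)|^2+|\psi(\pi)|^2\big)\\&\quad+a^2\int\big[(\psi_1'-\varepsilon P\psi_2)^2+(\psi_2'+\varepsilon P\psi_1)^2+(1-\varepsilon^2)P^2|\psi|^2\big]dx .\end{aligned}\tag{A.5}
$$

The first integral is nonnegative. The two squares in the second add up to at least $(|\psi|')^2$.

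Let $t_0\le a^2$ and $\varphi(x)$ be the lowest eigenvalue and eigenfunction of the scalar form $a^2\int\varphi'^2dx+s[\varphi^2(0)+\varphi^2(\pi)]$. By (A.5), the lowest eigenvalue of $\mathcal M(P)$ satisfies

$$
t_0(P)\ge t_0+a^2(1-\varepsilon^2)P^2 .\tag{A.6}
$$

At $P=0$ it equals $t_0$, with eigenvector $(0,\varphi)$. It is simple there, because the levels of $\psi_1$ start at $c^2>a^2$. Being even in $P$, it has the expansion $t_0(P)=t_0+\Omega^2P^2+O(P^4)$, with $\Omega>0$ by (A.6).

The corresponding eigenvector, multiplied by $e^{-\Omega P^2/2h}$ and an even cutoff, is of type $B$. It gives the first inequality in (17).

For the second, take lowest states of type $A$ along a sequence $h\to0$ on which $(t_A-t_0)/h$ is bounded. By (A.5) and (A.6), the norms $\|\partial_p\psi\|$, $\|p\psi\|$ and $\|\partial_x\psi\|$ are bounded. A subsequence therefore converges in $L^2$.

Since $\langle\mathcal M(0)\rangle\to t_0$, the limit is $(0,\varphi(x))g(p)$, with $g$ normalized and odd. Lower semicontinuity gives

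$$
\liminf\frac{t_A-t_0}{h}\ge\int(g'^2+\Omega^2p^2g^2)\,dp\ge3\Omega .
$$

### d) Hexagonal film with diffusive surfaces

Let $s=\infty$, $0<\nu=\varepsilon\le1/2$, and $k=k_1$. Put $\theta=b/a=c/a-1$, so that $\theta\le\sqrt3-1<3/4$. One-component trial functions show that the lowest eigenvalue $E$ of $\mathcal H$ obeys

$$
E\le U=\min(a+c^2k^2,\;c+a^2k^2).
$$

Expand each component in $\sin jx$ and in oscillator states with index $l$. Reflection in the midplane separates two classes.

*Class I: $j$ odd in $\psi_1$ and even in $\psi_2$.* Write $\mathcal H(\varepsilon)=(1-\theta)\mathcal H(0)+\theta\mathcal H(\varepsilon/\theta)$ at fixed $a,c$. The last operator has $b=a$, and we drop the two squares in its representation (4). This bounds $\mathcal H$ from below by a diagonal operator with levels

$$
\psi_1:\ \ a+2a(1-\theta)l+(c^2-\theta a^2)j^2k^2,\qquad \psi_2:\ \ c+2c(1-\theta)l+(1-\theta)a^2j^2k^2 .\tag{A.7}
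$$

The lowest level of $\psi_1$ is $L=a+(c^2-\theta a^2)k^2$. The difference $U-L$ is largest at $k=k_*$, where it equals $a\theta/(2+\theta)$. All other levels in the class exceed $U$, because

$$
2(1-\theta)>\frac{\theta}{2+\theta},\qquad 9(c^2-\theta a^2)>c^2,\qquad 4(1-\theta)>1 .
$$

By the minimax principle, this class has at most one eigenvalue not exceeding $U$, and it is of type $A$.

If this is the ground state, (A.7) gives $Lw_1+[U+2c(1-\theta)]w_2\le U$. Therefore

$$
\frac{w_2}{w_1}\le\frac{\theta}{2(2+\theta)(1-\theta^2)}\le\frac1{2\sqrt3},\qquad w_2<\frac14 .
$$

Equation (5) now yields the first inequality in (21).

*Class II: $j$ even in $\psi_1$ and odd in $\psi_2$.* The mixed term in (3) is at most $\frac23c^2k^2\|\partial_x\psi_1\|^2+(6\nu^2/c^2)\|p\psi_2\|^2$ in modulus. Also $c^2-6\nu^2/c^2\ge a^2$ for $\nu\le1/2$. So $\mathcal H$ is bounded from below by an operator with levels

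$$
\psi_1:\ \ a(2l+1)+\tfrac13c^2j^2k^2,\qquad \psi_2:\ \ a(2l+1)+a^2j^2k^2 .
$$

Since $c<3a$, all of these exceed $U$ except the level $l=0$, $j=1$ of $\psi_2$. This class also has at most one eigenvalue not exceeding $U$, and it is of type $B$.

Suppose it is the ground state, and put $X=2\nu k(p\psi_2,\partial_x\psi_1)$. The equation for $\psi_1$ gives

$$
X=\|\partial_p\psi_1\|^2+a^2\|p\psi_1\|^2+c^2k^2\|\partial_x\psi_1\|^2-Ew_1\ge\big(c^2-\tfrac14a^2\big)k^2\|\partial_x\psi_1\|^2 .
$$

We used that $\psi_1$ is odd in $p$, that $E\le3a+a^2k^2$, and that $\|\partial_x\psi_1\|^2\ge4w_1$. Together with the Schwarz inequality this implies

$$
X\le\Gamma\|p\psi_2\|^2,\qquad \Gamma=\frac{16\nu^2}{3+5\nu}.
$$

The virial theorem in $p$ then gives

$$
\frac{dt_B}{dh}=2\|\partial_p\psi\|^2=\|\partial_p\psi\|^2+a^2\|p\psi_1\|^2+c^2\|p\psi_2\|^2-X\ge3aw_1+\sqrt{c^2-\Gamma}\,w_2\ge\sqrt{c^2-\Gamma}.
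$$

Finally,

$$
c^2-\Gamma=a^2+\frac{6\nu(1-\nu)}{3+5\nu}\ge a^2+\frac{6\nu}{11},
$$

which is the second inequality in (21).
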